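\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,text={145mm,220mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Zh{\mathbb{Z}[\frac12]}
\def\bW{\overline{\mathbb{W}}{}}
\def\sW{\overline{\mathsf{W}}{}}
\def\sL{\mathsf{L}}
\def\sD{\mathsf{D}}
\def\sS{\mathsf{S}}
\def\sN{\mathsf{N}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}
\def\cR{\mathcal{R}}
\def\fa{\mathfrak{a}}
\def\fr{\mathrm{fr}}
\def\sm{\smallsetminus}
\def\cs{\mathbin{\#}}
\DeclareMathOperator\Hom{Hom}

\begin{document}

\title{A short proof of the rational Whitney tower classification of links}
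\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cha's classification of links modulo twisted and
framed Whitney towers in rational homology 4-balls. It uses neither the
solution of Levine's conjecture nor the classification in the 4-ball. The
algebra comes from the vanishing of $H_2$ and $H_3$ of a free Lie ring, and
the Milnor invariants are computed by one additivity lemma for planar
surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Every link in $S^3$ bounds immersed disks in $D^4$. A Whitney tower pairs
their intersections by Whitney disks, pairs the intersections of these by
further Whitney disks, and so on. Its \emph{order} says how long this can be
continued. Conant, Schneiderman and Teichner showed that the obstructions to
building twisted towers in $D^4$ are the Milnor invariants and certain higher
order Arf invariants~\cite{CST12}. Cha proved that in rational homology
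4-balls only the Milnor invariants remain~\cite{Cha18}. The purpose of this
paper is to give a simpler proof of his classification.

Fix $m>0$. Let $\bW^\infty_n$ denote the set of framed $m$-component links
which bound an order $n$ twisted Whitney tower in some rational homology
4-ball. For $L,L'\in\bW^\infty_n$, write $L\sim L'$ if a band sum of $L$
and $-L'$ belongs to $\bW^\infty_{n+1}$. Let $\sL=\bigoplus\sL_k$ be the free
Lie ring on $X_1,\dots,X_m$, and let $\sD_n$ be the kernel of the bracket
$\sL_1\otimes\sL_{n+1}\to\sL_{n+2}$. The Milnor invariants of length $n+2$ are
collected in an element $\mu_n(L)\in\sL_1\otimes\sL_{n+1}$.

\begin{theoremalpha}[Cha]\label{thm:A}
Let $n\ge0$.
\begin{enumerate}
\item The relation $\sim$ is an equivalence relation. Band sum induces an
abelian group structure on $\sW^\infty_n:=\bW^\infty_n/{\sim}$, which does not
depend on the bands.
\item The Milnor invariant is an isomorphism $\mu_n\colon\sW^\infty_n\to\sD_n$.
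\item $\sW^\infty_n$ is free abelian of rank $m\cR(m,n+1)-\cR(m,n+2)$. Here
$\cR(m,k)=\frac1k\sum_{d\mid k}\phi(d)\,m^{k/d}$, with $\phi$ the M\"obius
function.
\end{enumerate}
\end{theoremalpha}

Theorem~\ref{thm:A} follows quickly from a description of the filtration
itself. This description also shows that $\Q$ can be replaced by any subring
containing~$\frac12$.

\begin{theoremalpha}[Cha]\label{thm:B}
For a link $L$ and $n\ge0$, the following are equivalent.
\begin{enumerate}
\item $L$ bounds an order $n$ twisted Whitney tower in a rational homology
4-ball.
\item $\mu_k(L)=0$ for all $k<n$.
\item $L$ bounds an order $n$ twisted Whitney tower in a $\Zh$-homology 4-ball.
\end{enumerate}
\end{theoremalpha}

Both theorems are proved in Section~\ref{sec:twisted}. We also recover the
other main results of~\cite{Cha18}, namely the interpretation of the higher
order Arf invariants (Corollary~\ref{cor:arf}) and the framed classification
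(Theorem~\ref{thm:framed}).

\subsubsection*{Comparison with the original proof}
The proof in~\cite{Cha18}, which is the only earlier one we know, has two
long ingredients that we avoid.

The first is the computation of the groups of trees in which the intersection
invariants of towers take values. It is quoted from~\cite{CST12}, and rests on
the proof of Levine's conjecture~\cite{Lev02} by discrete Morse theory
in~\cite{CSTlev}. The rational classification needs only a spanning set for
the kernel of the map from trees to $\sD_n$. We obtain one from a single long
exact sequence in Lie algebra homology. Over fields of characteristic other
than~2 this sequence is due to Pirashvili~\cite{Pir94}. Our observation is
that over $\Z$ its relative term is spanned by symmetric tensors $x\odot y$ and
$x\otimes x$, which behave exactly like intersections and twisted Whitney
disks. Viewing twisting as a quadratic refinement of intersection is an idea
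of~\cite{CSTquad}.

The second is the study of the fundamental group and second homology of the
complement of a tower \cite[Section~3]{Cha18}. We cut out all the Whitney
disks instead. What is left is a union of embedded planar surfaces joining the
link to iterated Bing doubles, and we show that Milnor invariants add across
such surfaces. The decomposition into Bing doubles is due to Conant,
Schneiderman and Teichner~\cite{CST12,CSTclasp}. The additivity extends that of
Krushkal~\cite{Kru98}, and its proof is a form of the argument of Stallings
and Dwyer~\cite{Sta65,Dwy75}.

We keep Cha's key idea, which is to cancel the Arf type obstructions with
rationally slice links made from the figure eight knot. Besides classical
facts on link groups and free Lie rings, we quote three results, all of which
are also used in~\cite{Cha18}: the splitting lemma for towers, the order
raising theorem in $D^4$, and the $\Zh$-sliceness of the figure eight knot.

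\subsubsection*{Organization of the paper}
Section~\ref{sec:towers} recalls Whitney towers and their local models.
Section~\ref{sec:milnor} computes Milnor invariants from a tower.
Section~\ref{sec:twisted} contains the algebra and the twisted classification,
and Section~\ref{sec:framed} deduces the framed one.

\section{Whitney towers and model links}\label{sec:towers}

Manifolds are smooth and oriented, and links are oriented, ordered and framed.
We write $-L$ for the mirror image of $L$ with reversed orientation. An
\emph{$R$-ball} is a compact 4-manifold with boundary $S^3$ and the
$R$-homology of a point. A link is \emph{$R$-slice} if it bounds disjoint
framed embedded disks in an $R$-ball.

\subsection{Towers and trees}

We follow \cite[Section~2]{CST12}. A \emph{Whitney tower} bounded by $L$
consists of immersed \emph{order zero disks} bounded by the components of $L$,
and of Whitney disks, each pairing two intersections of opposite signs between
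earlier disks. The \emph{twisting} $\omega(W)$ of a disk $W$ is its normal
Euler number relative to the Whitney framing, or to the framing of $L$ if $W$
has order zero. We call $W$ \emph{framed} if $\omega(W)=0$, and \emph{twisted}
otherwise.

Trees are unitrivalent, with cyclic orders at the trivalent vertices and labels
in $\{1,\dots,m\}$ at the leaves other than the root. The \emph{order} of a tree
is its number of trivalent vertices. The $i$th order zero disk has the rooted
tree $i$. A Whitney disk pairing intersections between disks with trees $I$ and
$J$ has the rooted tree $(I,J)$. An unpaired intersection $p$ between such disks
has a sign $\epsilon(p)$ and the unrooted tree $t_p=\langle I,J\rangle$, obtained
by joining the roots. Disks and intersections have the orders of their trees.

A tower is a \emph{twisted tower of order $n$} if its unpaired intersections
have order $\ge n$ and its twisted disks have order $\ge n/2$. It is
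\emph{framed} if all its disks are. As in \cite{CST12,Cha18}, a twisted tower of
odd order is understood to be framed. (Section~\ref{sec:milnor} does not use
this, so Theorems~\ref{thm:A} and~\ref{thm:B} hold with either convention.)

Let $\cF_n$ be the free abelian group on the unrooted trees of order $n$ and, if
$n$ is even, on symbols $J^\infty$ for the rooted trees $J$ of order $n/2$. An
order $n$ twisted tower $T$ determines
\[
 t_n(T)=\sum_p\epsilon(p)\,t_p+\sum_W\omega(W)\,J_W^\infty\in\cF_n ,
\]
where $p$ runs over the unpaired intersections of order $n$, and $W$ over the
disks of order $n/2$, with trees $J_W$. The group $\cT^\infty_n$ is the quotient
of $\cF_n$ by the antisymmetry (AS) and Jacobi (IHX) relations on unrooted trees
and by the relations
\begin{equation}\label{eq:relations}
 \langle(J,J),i\rangle=0,\qquad 2J^\infty=\langle J,J\rangle,\qquad
 \bar J^\infty=J^\infty,\qquad
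 J_1^\infty=J_2^\infty+J_3^\infty-\langle J_2,J_3\rangle .
\end{equation}
Here $J+\bar J$ is any AS relator and $J_1-J_2+J_3$ any IHX relator of rooted
trees. The first relation occurs for odd $n$, and the others for even~$n$.

\begin{theorem}[Order raising]\label{thm:raising}
Let $L$ bound an order $n$ twisted tower $T$ in $D^4$.
\begin{enumerate}
\item If $t_n(T)$ vanishes in $\cT^\infty_n$, then $L$ bounds an order $n+1$
twisted tower in $D^4$ \cite[Theorem~1.9]{CST12}.
\item If $T$ is framed and $t_n(T)=0$ in $\cF_n$, then $L$ bounds an order $n+1$
framed tower in $D^4$ \cite[Theorem~2]{ST04}.
\end{enumerate}
\end{theorem}

Part (2) is needed only in Section~\ref{sec:framed}.

A \emph{band sum} $L\cs L'$ is formed from the split union of $L$ and $L'$ by
joining their $i$th components with a band, for each $i$. The bands are
arbitrary. Placed in a collar of $S^3$, they give a framed cobordism from
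$L\sqcup L'$ to $L\cs L'$ consisting of $m$ pairs of pants. So towers $T$ and $T'$
for $L$ and $L'$ combine to a tower for $L\cs L'$ in the boundary connected sum
of the ambient manifolds, with invariant $t_n(T)+t_n(T')$. Reversing all
orientations turns $T$ into a tower for $-L$ with invariant $-t_n(T)$.

\begin{lemma}[Cancellation]\label{lem:cancel}
If $L'$ and $L\cs L'$ bound order $n$ twisted towers in $R$-balls, then so does
$L$. The same holds for framed towers, and for towers in $D^4$.
\end{lemma}

\begin{proof}
Attach the pairs of pants to the tower for $L\cs L'$. This gives a tower on
annuli with boundary $L\sqcup L'$. Attach a 3-handle along the sphere separating
$L$ from $L'$. The result is an $R$-homology $S^3\times[0,1]$ with one link at
each end. Cap off the end containing $L'$ with the reverse of the $R$-ball and
tower for~$L'$.
\end{proof}

\subsection{Model links}

Let $V$ be a tubular neighborhood of a framed knot $K$, with meridian $c$ and
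framing longitude $\lambda$. Identify $V$ with the exterior of one Borromean
ring, so that $\lambda$ is the meridian of that ring. The other two rings, with
their zero framings, form the \emph{Bing double} $A\cup B$ of $K$. Let $a,b$ be
their meridians and $\lambda_A,\lambda_B$ their longitudes. Each Borromean
longitude is a commutator of the other two meridians. Thus for a suitable order
of $A$ and $B$ we have
\begin{equation}\label{eq:borromean}
 c=[a,b],\qquad \lambda_A=[b,\lambda],\qquad \lambda_B=[\lambda,a]
\end{equation}
in $\pi_1(V\sm(A\cup B))$, where each letter is read up to conjugacy.

In $V\times[0,1]$, the link $A\cup B\subset V\times1$ bounds two embedded disks
meeting in two points. An annulus joins a Whitney circle for these points to
$K\subset V\times0$, and carries the Whitney framing to the framing of $K$. This
is the standard neighborhood of a boundary collar of a Whitney disk, together
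with the two sheets it pairs. In particular, if $K$ bounds a disk of a tower, then
its Bing double bounds a tower in which that disk has become a Whitney disk with
the same twisting. We orient trees by listing the two sheets in the order for
which \eqref{eq:borromean} holds. (The opposite convention multiplies the class of
$t_n(T)$ by $(-1)^n$, which does not affect Theorem~\ref{thm:raising}.)

To \emph{double $K$ along} a rooted tree $(I,J)$, form its Bing double and then
double $A$ along $I$ and $B$ along $J$. Doubling along the tree $i$ just gives the
knot the label~$i$. The \emph{model link} of $\pm\langle I,J\rangle$ is the zero
framed Hopf link of linking number $\pm1$, with its components doubled along $I$
and~$J$. The \emph{model link} of $\omega J^\infty$ is the $\omega$-framed unknot
doubled along $J$. Several components may have the same label. By the previous
paragraph, each model link bounds a tower in $D^4$ whose only unpaired
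intersection or twisted disk gives the term in question. These links go back to
Cochran~\cite{Coc90}. The next two lemmas are essentially contained in
\cite{CST12,CST14,CSTclasp,Cha18}.

\begin{lemma}\label{lem:local}
Let $L$ bound an order $n$ twisted tower $T$ in $X$. After a modification of $T$
which preserves $n$ and $t_n(T)$, there are disjoint 4-balls in the interior of
$X$, one for each unpaired intersection and each twisted disk, with the following
property. Outside the balls, the order zero disks are disjoint framed embedded
planar surfaces, which join $L$ to the corresponding model links in the boundaries
of the balls.
\end{lemma}

\begin{proof}
By the splitting lemma \cite[Lemma~2.18]{CST12}, valid in any 4-manifold, finger
moves arrange the following without changing the signed trees. The interior of
each twisted Whitney disk is free of singularities. The interior of each framed
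Whitney disk contains at most one singularity, which is an unpaired point or a
boundary arc of another Whitney disk. Framed Whitney disks with no singularity can
be removed by Whitney moves.

Take a small ball around each unpaired intersection, and around an interior point
of each twisted disk $W$. Its boundary meets the tower in a Hopf link, or in an
unknot to which the framing of $\partial W$ extends as the $\omega(W)$-framing.
Suppose a component $K$ of such a link lies on a Whitney disk. The part of that
disk outside the ball is an embedded annulus. Enlarge the ball by a thin
neighborhood of the annulus. It remains a ball, and by the standard model $K$ is
replaced by its Bing double, whose components lie on the two paired sheets. Repeat
until all components lie on order zero disks. Every Whitney disk is absorbed into
exactly one ball, so no singularity is left outside.
\end{proof}

\begin{lemma}\label{lem:realize}
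Every $t\in\cF_n$ equals $t_n(T)$ for an order $n$ twisted tower $T$ in $D^4$
bounded by an $m$-component link. If $t$ has no terms $J^\infty$, the tower can be
chosen framed. If $t$ is a combination of terms $(J,J)^\infty$, the link can be
chosen $\Zh$-slice.
\end{lemma}

\begin{proof}
Take the split union of the model links of the terms of $t$ and a trivial link
labeled $1,\dots,m$. Merge all components with the same label, using bands between
distinct components. This proves the first two claims.

For the last claim we use a different link for $\pm(J,J)^\infty$. The model link of
$\pm(1,1)^\infty$ is the Bing double of a $\pm1$-framed unknot, and has two clasps
of opposite signs. Opening one clasp with a band gives a twisted Whitehead double
of the unknot. For one of the two clasps this is the figure eight knot, which
therefore bounds a tower with invariant $\pm(1,1)^\infty$. Doubling it along $J$
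gives a link bounding a tower with invariant $\pm(J,J)^\infty$.

The figure eight knot is $\Zh$-slice; see \cite[proof of Theorem~4.16]{Cha07}
or~\cite{Kaw09}. The Bing double of a slice component bounds disjoint disks in a
4-ball neighborhood of its slice disk, because it is a trivial link in the boundary
of that ball. Split unions and bands between distinct components also preserve
$\Zh$-sliceness.
\end{proof}

\section{Milnor invariants and planar surfaces}\label{sec:milnor}

The goal of this section is the following result of Cha \cite[Theorem~3.1]{Cha18}.
The case of $D^4$ is due to Conant, Schneiderman and Teichner~\cite{CST14}. The
notation is explained below.

\begin{theorem}\label{thm:milnor}
If $L$ bounds an order $n$ twisted tower $T$ in a $\Q$-ball, then $\mu_{<n}(L)=0$
and $\mu_n(L)=\eta(t_n(T))$.
\end{theorem}

\subsection{Milnor invariants and the summation map}

Let $G=G_1\supset G_2\supset\cdots$ be the lower central series of a group. Given
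$m$ conjugacy classes of meridians in $G$, there is a homomorphism of Lie rings
$\sL\to\bigoplus G_k/G_{k+1}$ sending $X_i$ to the $i$th meridian. We say that
$u\in\sL_k$ \emph{represents} $g$ if $g\in G_k$ and $u$ maps to the class of~$g$.
This depends only on the conjugacy class of~$g$.

Let $\pi=\pi_1(S^3\sm L)$. We write $\mu_{<n}(L)=0$ if all the framing longitudes
lie in $\pi_{n+1}$. In this case $\sL_{n+1}\cong\pi_{n+1}/\pi_{n+2}$ by
\cite[Theorem~4]{Mil57}, and
\[
 \mu_n(L):=\sum_iX_i\otimes u_i\in\sL_1\otimes\sL_{n+1},
\]
where $u_i$ represents the $i$th longitude. Thus $\mu_{<n}(L)=0$ means that
$\mu_0(L),\dots,\mu_{n-1}(L)$ successively vanish. Passing to $-L$ preserves
meridians and inverts longitudes, so $\mu_n(-L)=-\mu_n(L)$. For a link with
labeled components, we compute $\mu_n$ with one variable for each component, and
then substitute $X_i$ for the variables with label~$i$.

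There is a unique homomorphism $\delta\colon\sL\otimes\sL\to\sL_1\otimes\sL$ which
is the identity on $\sL_1\otimes\sL$ and satisfies
\begin{equation}\label{eq:delta}
 \delta([x,y]\otimes z)=\delta(x\otimes[y,z]+y\otimes[z,x]).
\end{equation}
Indeed, \eqref{eq:delta} says that $x\mapsto\delta(x\otimes-)$ is a derivation
into $\Hom(\sL,\sL_1\otimes\sL)$, with the action $(xf)(z)=-f([x,z])$, and a
derivation of $\sL$ can be freely prescribed on the generators. Write
$x\odot y=x\otimes y+y\otimes x$, and regard rooted trees as iterated brackets.
Define the \emph{summation map} $\eta\colon\cF_n\to\sL_1\otimes\sL_{n+1}$ by
\[
 \eta\langle I,J\rangle=\delta(I\odot J),\qquad \eta(J^\infty)=\delta(J\otimes J).
\]
By \eqref{eq:delta}, $\delta([x,y]\odot z)$ is cyclically symmetric in $x,y,z$. So
$\eta\langle I,J\rangle$ does not depend on the edge at which the tree is cut.
Expanding the recursion gives the usual sum over all choices of a root.

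\begin{lemma}\label{lem:model}
The model link of a term $t\in\cF_n$ has $\mu_{<n}=0$ and $\mu_n=\eta(t)$.
\end{lemma}

\begin{proof}
We may use distinct labels. To each solid torus in the doubling process we assign
a pair $(x,z)$ of Lie elements representing its meridian and longitude in the group
of the model link. By the first equation of \eqref{eq:borromean} and induction, the
meridian of a solid torus doubled along $I$ is represented by $I$. The initial solid
tori therefore have the pairs $(I,\pm J)$ and $(J,\pm I)$ if $t=\pm\langle I,J\rangle$,
and the pair $(J,\omega J)$ if $t=\omega J^\infty$.

By the other two equations of \eqref{eq:borromean}, doubling a solid torus with the
pair $([x,y],z)$ gives solid tori with the pairs $(x,[y,z])$ and $(y,[z,x])$. This is
the recursion \eqref{eq:delta}. So $\delta(\sum x\otimes z)$ is always $\eta(t)$, and
the degrees in each pair always add up to $n+2$. At the end each $x$ is a generator,
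each $z$ has degree $n+1$, and $\sum x\otimes z=\mu_n$.
\end{proof}

\subsection{Additivity across planar surfaces}

\begin{lemma}\label{lem:planar}
Let $Y$ be a $\Q$-ball with the interiors of disjoint balls $B_1,\dots,B_r$ removed,
$r\ge0$. Let $P=P_1\sqcup\dots\sqcup P_m\subset Y$ be a framed embedded cobordism
from links $K_j\subset\partial B_j$ to a link $L\subset S^3$. Suppose each $P_i$ is
connected and planar, and meets $S^3$ in the $i$th component of $L$. Give the label
$i$ to the components of $K_j$ on $P_i$. If $\mu_{<n}(K_j)=0$ for all $j$, then
$\mu_{<n}(L)=0$ and $\mu_n(L)=\sum_j\mu_n(K_j)$.
\end{lemma}

\begin{proof}
Let $E$ be the exterior of $P$ in $Y$, let $G=\pi_1(E)$, and let $g_i\in G$ be a
meridian of $P_i$. We first show that
\begin{equation}\label{eq:injective}
 \sL_k\longrightarrow G_k/G_{k+1}\ \text{ is injective for }k\le n+1 .
\end{equation}
With rational coefficients, $H_1(Y)=H_2(Y)=0$ and $H_k(Y,E)\cong H_{k-2}(P)$. So the
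$g_i$ form a basis of $H_1(E;\Q)$, and $H_1(P;\Q)$ maps onto $H_2(E;\Q)$. Since $P$ is
planar, it follows that $H_2(E;\Q)$ is spanned by the boundary tori of the components
of the~$K_j$. The longitude of each of these tori lies in $G_{n+1}$.

Let $\fa$ be the ideal generated by the variables in the free associative algebra
$\Q\langle X_1,\dots,X_m\rangle$. Let $U_k$ be the multiplicative group $1+\fa$ modulo
$\fa^{k+1}$. It is nilpotent of class at most $k$, and $U_{k+1}\to U_k$ is a central
extension by a rational vector space~$M$. As the $g_i$ form a basis of $H_1(E;\Q)$,
there is a homomorphism $G\to U_1$ with $g_i\mapsto1+X_i$. Suppose it has been lifted
to $U_k$, with $k\le n$. The obstruction to lifting it to $U_{k+1}$ lies in
\[
 H^2(G;M)\subset H^2(E;M)=\Hom(H_2(E;\Q),M).
\]
On each of our tori the homomorphism kills the longitude, so it factors through $\Z$
and lifts. Hence the obstruction vanishes, and we reach a homomorphism $G\to U_{n+1}$.
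It sends an element represented by $u\in\sL_k$ to $1+u$ modulo $\fa^{k+1}$. Since
$\sL$ embeds in the free associative algebra, \eqref{eq:injective} follows.

Now suppose the $i$th longitude of $L$ is represented in the group of $L$ by
$u_i\in\sL_{k+1}$, for some $k\le n$. A parallel copy of $P_i$ shows that in $G$ this
longitude is a product of conjugates of the longitudes labeled $i$ of the $K_j$. These
lie in $G_{n+1}$. By \eqref{eq:injective}, $u_i=0$ if $k<n$, and $u_i$ is the sum of
their representatives if $k=n$. Induction on $k$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:additive}
All Milnor invariants of a $\Q$-slice link vanish. If $\mu_{<n}(L)=\mu_{<n}(L')=0$,
then every band sum has $\mu_{<n}(L\cs L')=0$ and $\mu_n(L\cs L')=\mu_n(L)+\mu_n(L')$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:planar} to slice disks ($r=0$) and to pairs of pants ($r=2$).
\end{proof}

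\begin{proof}[Proof of Theorem~\ref{thm:milnor}]
Apply Lemma~\ref{lem:planar} to the surfaces of Lemma~\ref{lem:local}. By
Lemma~\ref{lem:model}, all the model links have $\mu_{<n}=0$. Those of terms in $\cF_n$
contribute $\eta(t_n(T))$ to $\mu_n$, and those of higher terms contribute nothing.
\end{proof}

\section{Twisted classification}\label{sec:twisted}

The only algebraic fact we need is the following. It was previously obtained
in~\cite{CST12} from Levine's conjecture, in a sharper form which also determines the
relations among the elements $(J,J)^\infty$.

\begin{theorem}\label{thm:algebra}
The image of $\eta\colon\cF_n\to\sL_1\otimes\sL_{n+1}$ is $\sD_n$. If $\eta(t)=0$, then
in $\cT^\infty_n$ the element $t$ is a linear combination of terms $(J,J)^\infty$.
\end{theorem}

\subsection{The kernel of the summation map}

Let $\sS\subset\sL\otimes\sL$ be the subgroup spanned by all $x\otimes x$. The abelian
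group $\sL$ is free. If $\{e_a\}$ is an ordered homogeneous basis of $\sL$, then the
$e_a\otimes e_a$ and the $e_a\odot e_b$ with $a<b$ form a basis of $\sS$. Let
$\sN\subset\sS$ be spanned by all $x\odot[x,y]$, and put $\sD=\bigoplus\sD_n$.

\begin{lemma}\label{lem:homology}
The map $\delta$ induces an isomorphism $\sS/\sN\to\sD$.
\end{lemma}

\begin{proof}
Let $C_p=\Lambda^p\sL\otimes\sL$ be the Chevalley--Eilenberg complex of $\sL$ with
adjoint coefficients. In low degrees,
\[
 d(x\otimes z)=-[x,z],\qquad
 d(x\wedge y\otimes z)=x\otimes[y,z]+y\otimes[z,x]-[x,y]\otimes z .
\]
By \eqref{eq:delta}, $\delta$ kills $dC_2$, and $u-\delta(u)\in dC_2$ for every
$u\in C_1$. So $\delta$ identifies $C_1/dC_2$ with $\sL_1\otimes\sL$, and $H_1(C)$
with~$\sD$.

The wedge product $C_p\to\Lambda^{p+1}\sL$ is a surjective chain map to the shifted
complex with trivial coefficients. Let $C'$ be its kernel. Then $C'_0=0$, $C'_1=\sS$,
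and $C'_2$ is spanned by the elements $x\wedge y\otimes x$. Since
$d(x\wedge y\otimes x)=-x\odot[x,y]$, we have $H_1(C')=\sS/\sN$. The long exact sequence
therefore reads
\[
 H_3(\sL;\Z)\longrightarrow\sS/\sN\overset{\delta}{\longrightarrow}\sD
 \longrightarrow H_2(\sL;\Z).
\]
The outer groups vanish. Indeed, as $\sL$ is free abelian, the complex $\Lambda^*\sL$
computes $\operatorname{Tor}^U_*(\Z,\Z)$ over the enveloping algebra $U$, and $U$ is a
tensor algebra, whose augmentation ideal is a free $U$-module
\cite[Sections~7.2 and~7.7]{Wei94}.
\end{proof}

Let $\overline\cT$ be the quotient of $\bigoplus_n\cT^\infty_n$ by all the terms
$(J,J)^\infty$.

\begin{lemma}\label{lem:quadratic}
There is a homomorphism $\psi\colon\sS/\sN\to\overline\cT$ with
$\psi(I\odot J)=\langle I,J\rangle$ and $\psi(J\otimes J)=J^\infty$ for all rooted trees
$I$ and~$J$.
\end{lemma}

\begin{proof}
Let $\mathsf A$ be the free abelian group on rooted trees. Joining roots gives a
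symmetric bilinear pairing $\mathsf A\times\mathsf A\to\overline\cT$, with
$\langle(I,J),K\rangle=\langle I,(J,K)\rangle$. The AS and IHX relators lie in its
radical. Modulo these relators we have
\[
 ((J,J),K)=(J,(J,K))-(J,(J,K))=0 .
\]
This has two consequences. First, the trees $(J,J)$ span an ideal modulo AS and IHX, so
$\sL$ is the quotient of the group $\mathsf A$ by the AS and IHX relators and the trees
$(J,J)$. Second, $(J,J)$ lies in the radical too, because $\langle(J,J),i\rangle=0$ by
\eqref{eq:relations} and $\langle(J,J),(K,K')\rangle=\langle((J,J),K),K'\rangle=0$.

Order the rooted trees, and define $q\colon\mathsf A\to\overline\cT$ by
\[
 q\Big(\sum a_JJ\Big)=\sum a_J^2\,J^\infty+\sum_{I<J}a_Ia_J\langle I,J\rangle .
\]
The relation $2J^\infty=\langle J,J\rangle$ gives $q(x+y)=q(x)+q(y)+\langle x,y\rangle$.
In particular $q(x+r)=q(x)+q(r)$ for $r$ in the radical. By \eqref{eq:relations}, $q$
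vanishes on the three kinds of relators:
\begin{gather*}
 q(J+\bar J)=2J^\infty-\langle J,J\rangle=0,\qquad q((J,J))=(J,J)^\infty=0,\\
 q(J_1-J_2+J_3)=q(J_1)-q(J_2-J_3)
 =J_1^\infty-J_2^\infty-J_3^\infty+\langle J_2,J_3\rangle=0 .
\end{gather*}
So both $q$ and the pairing descend to $\sL$. Define $\psi$ on the basis of $\sS$ by
$\psi(e_a\otimes e_a)=q(e_a)$ and $\psi(e_a\odot e_b)=\langle e_a,e_b\rangle$. Expanding in
the basis gives $\psi(x\otimes x)=q(x)$ and $\psi(x\odot y)=\langle x,y\rangle$ for all
$x,y\in\sL$. Finally $\psi(x\odot[x,y])=\langle[x,x],y\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
The tensors $I\odot J$ and $J\otimes J$ span $\sS$, so the first claim follows from
Lemma~\ref{lem:homology}. Given $t\in\cF_n$, replace each term $\langle I,J\rangle$ by
$I\odot J$ and each $J^\infty$ by $J\otimes J$. This gives $s\in\sS$ with
$\delta(s)=\eta(t)$, such that $\psi(s)$ is the class of $t$. If $\eta(t)=0$, then
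$s\in\sN$ by Lemma~\ref{lem:homology}, and so $t$ vanishes in $\overline\cT$.
\end{proof}

\subsection{The filtration}

\begin{lemma}\label{lem:correct}
If $\mu_{<n}(L)=0$, then successive band sums with $\Zh$-slice links turn $L$ into a link
which bounds an order $n$ twisted tower in $D^4$. At each step the bands may be chosen
freely.
\end{lemma}

\begin{proof}
Any link bounds an order $0$ twisted tower in $D^4$. Suppose we have reached a link $L'$
which bounds an order $k$ twisted tower $T$ in $D^4$, with $k<n$. By
Corollary~\ref{cor:additive} we still have $\mu_{<n}(L')=0$, so $\eta(t_k(T))=0$ by
Theorem~\ref{thm:milnor}. By Theorem~\ref{thm:algebra} and Lemma~\ref{lem:realize}, some
$\Zh$-slice link $L''$ bounds an order $k$ twisted tower $T''$ in $D^4$ with
$t_k(T)+t_k(T'')=0$ in $\cT^\infty_k$. By Theorem~\ref{thm:raising}(1), any band sum
$L'\cs L''$ bounds an order $k+1$ twisted tower in~$D^4$.
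\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:milnor} gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(1) is clear. For
(2)$\Rightarrow$(3), apply Lemma~\ref{lem:correct}. Slice disks form a tower of every order,
so Lemma~\ref{lem:cancel} with $R=\Zh$ removes the added links one at a time.
\end{proof}

\subsection{The graded quotient}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $L,L'\in\bW^\infty_n$. By Theorem~\ref{thm:B} and Corollary~\ref{cor:additive}, for any
choice of bands, $L\cs-L'$ lies in $\bW^\infty_{n+1}$ if and only if $\mu_n(L)=\mu_n(L')$.
Hence $\sim$ is an equivalence relation, and $\mu_n$ is injective on $\sW^\infty_n$. The
image is $\eta(\cF_n)=\sD_n$, by Theorem~\ref{thm:milnor}, Lemma~\ref{lem:realize} and
Theorem~\ref{thm:algebra}. This bijection takes every band sum to the sum in $\sD_n$, which
proves (1) and~(2). The bracket $\sL_1\otimes\sL_{n+1}\to\sL_{n+2}$ is onto, and $\sL_k$ is
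free abelian of rank $\cR(m,k)$ by Witt's formula \cite[Theorem~5.11]{MKS66}. This
proves~(3).
\end{proof}

\begin{remark}
Equivalently, $L\sim L'$ if and only if $L$ and $L'$ cobound an order $n+1$ twisted tower on
annuli in a rational homology $S^3\times[0,1]$. The proof of Lemma~\ref{lem:cancel} builds
such a tower from one for $L\cs-L'$. Conversely, stacking it on an order $n$ tower for $L$
gives a tower for $L'$ with the same $t_n$, so $\mu_n(L)=\mu_n(L')$.
\end{remark}

By the definition of the higher order Arf invariants \cite[Section~1.2]{CST12}, the
statement $\mathrm{Arf}_k\equiv0$ means the following: every link with $\mu_{4k-2}=0$ which
bounds an order $4k-2$ twisted tower in $D^4$ also bounds one of order $4k-1$.

\begin{corollary}[{\cite[Theorem~D]{Cha18}}]\label{cor:arf}
Every link in $\bW^\infty_{n+1}$ bounds an order $n+1$ twisted tower in $D^4$ if and only if
$\mathrm{Arf}_k\equiv0$ whenever $4k-2\le n$.
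\end{corollary}

\begin{proof}
The terms $(J,J)^\infty$ occur only in $\cF_{4k-2}$. So if the Arf invariants vanish, the
induction in Lemma~\ref{lem:correct} needs no slice links. Conversely, let $L$ bound an order
$4k-2\le n$ twisted tower in $D^4$, with $\mu_{4k-2}(L)=0$. As in that induction, $L\cs L''$
bounds one of order $4k-1$ for some $\Zh$-slice $L''$. Since $L''\in\bW^\infty_{n+1}$, so does
$L''$ by hypothesis. Now apply Lemma~\ref{lem:cancel} in $D^4$.
\end{proof}

\section{Framed classification}\label{sec:framed}

Let $\bW_n$ be the set of links which bound an order $n$ framed tower in a $\Q$-ball. For
$L,L'\in\bW_n$, write $L\approx L'$ if a band sum of $L$ and $-L'$ lies in $\bW_{n+1}$. Let
$\sD^\fr_n\subset\sD_n$ be spanned by the elements $\eta\langle I,J\rangle$. The span of all
$x\odot y$ contains $\sN$, so Lemma~\ref{lem:homology} and the basis of $\sS$ give
\begin{equation}\label{eq:cokernel}
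 \sD_{2\ell}/\sD^\fr_{2\ell}\cong\Z_2\otimes\sL_{\ell+1},\qquad
 \delta(x\otimes x)\mapsto1\otimes x .
\end{equation}
The class of $\mu_{2\ell}(L)$ in this group is the higher order Sato--Levine invariant
$\mathrm{SL}_{2\ell-1}(L)$ of~\cite{CST12}.

\begin{theorem}[{\cite[Theorem~5.1]{Cha18}}]\label{thm:framed}
The set $\sW_n:=\bW_n/{\approx}$ is an abelian group under band sum. For even $n$, the map
$\mu_n$ identifies it with the finite index subgroup $\sD^\fr_n$ of $\sD_n$. For $n=2\ell-1$,
there is a split exact sequence
\[
 0\longrightarrow\Z_2\otimes\sL_{\ell+1}\longrightarrow\sW_n
 \overset{\mu_n}{\longrightarrow}\sD_n\longrightarrow0 ,
\]
in which the kernel of $\mu_n$ is identified by $\mathrm{SL}_{2\ell-1}$. The sets $\bW_n$ do
not change if $\Q$ is replaced by a subring containing~$\frac12$.
\end{theorem}

\subsection{The framed filtration}

For odd $n$ we have $\bW_n=\bW^\infty_n$, so Theorem~\ref{thm:B} applies.

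\begin{lemma}\label{lem:even}
For even $n$, a link $L$ lies in $\bW_n$ if and only if $\mu_{<n}(L)=0$ and
$\mu_n(L)\in\sD^\fr_n$. In that case $L$ bounds an order $n$ framed tower in a $\Zh$-ball.
\end{lemma}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:milnor}. If they hold, then
Lemma~\ref{lem:realize} gives a link $L'$ with $\mu_n(L')=-\mu_n(L)$ which bounds an order $n$
framed tower in $D^4$. By Theorem~\ref{thm:B}, $L\cs L'$ bounds a tower of odd order $n+1$,
hence a framed one, in a $\Zh$-ball. Apply Lemma~\ref{lem:cancel}.
\end{proof}

\subsection{The framed graded quotient}

A band sum of $r$ links is formed from their split union by joining the $i$th components into
one with $r-1$ bands, for each $i$. Iterated band sums are of this form, after later bands are
slid off earlier ones.

\begin{lemma}\label{lem:bands}
Let $n$ be odd and $L_1,\dots,L_r\in\bW_n$. If one band sum of these links lies in
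$\bW_{n+1}$, then all of them do.
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be two band sums, formed with thin bands. Apply Lemma~\ref{lem:correct} to
each $L_j$ inside the ball which splits it off, keeping the slice links and the new bands away
from the bands of $M$ and $M'$. This changes $M$ and $M'$ by band sums with slice links, which
by Lemma~\ref{lem:cancel} does not affect membership in $\bW_{n+1}$. So we may assume that each
$L_j$ bounds an order $n$ framed tower in $D^4$. Then $M$ and $M'$ bound framed towers in $D^4$
with the same $t_n$, and $M\cs-M'\in\bW_{n+1}$ by Theorem~\ref{thm:raising}(2). If
$M'\in\bW_{n+1}$, then $M\in\bW_{n+1}$ by Lemma~\ref{lem:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framed}]
The claim about coefficients follows from Theorem~\ref{thm:B} and Lemma~\ref{lem:even}. For
even $n$ we have $\bW_{n+1}=\bW^\infty_{n+1}$, and the proof of Theorem~\ref{thm:A} applies with
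$\sD^\fr_n$ in place of $\sD_n$. The index is finite by \eqref{eq:cokernel}.

Let $n=2\ell-1$. Call a finite list of links in $\bW_n$ \emph{null} if its band sums lie in
$\bW_{n+1}$. By Lemma~\ref{lem:bands}, it suffices to test any one band sum. The list $(L,-L)$
is null, since one of its band sums is slice, and the mirror image of a null list is null. By
Lemma~\ref{lem:cancel}, adding or deleting a null sublist does not affect whether a list is
null. Hence $\approx$ is reflexive and symmetric. If $L\approx L'\approx L''$, then
$(L,-L',L',-L'')$ is null, and so $L\approx L''$. If $L\approx L'$ and $M\approx M'$, then
$(L,M,-L',-M')$ is null, and so $L\cs M\approx L'\cs M'$ for any bands. Thus $\sW_n$ is an
abelian group, in which $-L$ represents the inverse of $L$.

By Theorem~\ref{thm:A}, $\mu_n\colon\sW_n\to\sD_n$ is an epimorphism. It splits because $\sD_n$
is free. Its kernel consists of the classes of links in $\bW^\infty_{2\ell}$. On these links
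$\mu_{2\ell}$ is additive and takes every value in $\sD_{2\ell}$. By Lemma~\ref{lem:even}, two
of them are equivalent exactly when their values agree modulo $\sD^\fr_{2\ell}$. Now
\eqref{eq:cokernel} identifies the kernel.
\end{proof}

\end{document}
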